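# Safety–Liveness Certificates for the Memory Requirements of Omega-regular Concurrent Stochastic Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much memory a player with a step counter needs in order to play $\varepsilon$-optimally for an $\omega$-regular objective in a concurrent stochastic game. The state space is countable, and the opponent has finitely many actions in each state. One bit was known to suffice for parity objectives in Markov decision processes and for Büchi objectives in games. We show that for parity objectives in games no bounded memory suffices, even in a finite game with three priorities. On the other hand, *every* unbounded amount suffices, however slowly it grows with time. We also characterize the $\omega$-regular languages for which bounded memory is enough, both in finite and in countable games. The upper bounds come from a certificate that consists of a submartingale and a liveness condition, and that survives the merging of histories. It yields a principle for all Borel objectives: a cumulative record of the play that determines the winner is also enough memory to play.

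**Keywords:** Concurrent stochastic games · Strategy complexity · Omega-regular objectives · Martingale certificates

## 1 Introduction

Concurrent stochastic games model a controller, Max, and an adversarial environment, Min, who act simultaneously on a probabilistic system [9]. For every Borel objective these games have a value [6,7], so Max has $\varepsilon$-optimal strategies. However, the strategies given by the general theory remember the entire play. The *strategy complexity* of an objective is the amount of memory that is really needed.

For $\omega$-regular objectives, finite memory alone fails already in finite games [9]. The natural question is therefore what is needed in addition to a step counter, or *clock*. Kiefer, Mayr, Shirmohammadi and Totzke showed that a clock and one bit suffice for all parity objectives in countable Markov decision processes (MDPs) [2]. They recently proved the same bound for Büchi objectives in countable concurrent games, a result that was new even for finite games [3]. To our knowledge, the question for general parity objectives in games has remained open, again even for finite games. It was not known whether a clock and bounded memory suffice, or how fast the memory must grow otherwise.

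In this work, we answer both questions for every $\omega$-regular objective. Table 1 summarizes the outcome.

| Priorities needed to recognize the objective | Finite games | Countable games |
|---|---|---|
| $\{1,2\}$ (deterministic Büchi) | one bit [3] | one bit [3] |
| $\{1,2,3\}$, but not $\{1,2\}$ | one bit | barely unbounded |
| all other $\omega$-regular languages | barely unbounded | barely unbounded |

*Table 1. Memory beyond a clock and a deterministic parity automaton for the objective. "One bit" is an upper bound. "Barely unbounded" means that every unbounded growth rate suffices and that, in some game, no bounded memory does.*

Our starting point is the certificate of Henzinger, Mallik, Sadeghi and Žikelić [1]. They prove quantitative $\omega$-regular properties on the product of a system with an automaton. The proof splits into a safety part, which keeps the run in a stochastic invariant with high probability, and a liveness part, which holds inside that invariant. A single controller serves both parts. We use this decomposition to study memory, because the two parts react differently when the controller forgets its past. The safety part survives *any* merging of histories. The liveness part can be recovered by compactness, provided that the merged record still determines the winner.

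Our contributions are the following:

1. **Certificates that survive forgetting.** For every Borel objective, any cumulative record that determines the winner supports $\varepsilon$-optimal play (Theorem 2).
2. **Upper bounds.** Any unbounded memory suffices for parity objectives, and more generally for Borel conditions on countably many recurrence events (Theorem 3). In finite games, one bit suffices for the priorities $\{1,2,3\}$ (Theorem 4).
3. **Matching lower bounds.** An opponent who can pause the game makes the clock useless (Lemma 3). This completes the classification (Theorem 5).

## 2 Preliminaries

We write $\mathcal D(X)$ for the set of probability distributions on a countable set $X$.

### 2.1 Concurrent Stochastic Games and the Problem Statement

**Games.** A *game* $G$ has a countable set $S$ of states. In a state $s$, Max has a nonempty countable set $A(s)$ of actions, and Min has a nonempty *finite* set $B(s)$ of actions. The players choose $a$ and $b$ simultaneously, and the next state is drawn from $P(\cdot\mid s,a,b)\in\mathcal D(S)$. The game is *finite* if $S$ and all sets $A(s)$ are finite. It is *turn-based* if in each state some player has only one action.

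For $u\colon S\to[0,1]$, define the monotone operator
$$\mathrm{Pre}(u)(s)=\sup_{\alpha\in\mathcal D(A(s))}\ \min_{b\in B(s)}\ \sum_{a,s'}\alpha(a)\,P(s'\mid s,a,b)\,u(s').$$

**Semantics.** A *path* is a sequence $\rho=s_0s_1\ldots\in S^\omega$. Its prefixes $\rho_{\le t}=s_0\ldots s_t$ are *histories*. A strategy chooses a distribution over actions from all past states and actions. Strategies $\sigma$ of Max and $\tau$ of Min induce a measure $\mathbb P^{\sigma,\tau}_{s_0}$ on paths.

An *objective* is a Borel set $W\subseteq S^\omega$, and its *value* is
$$\mathrm{val}_W(s_0)=\sup_\sigma\inf_\tau\mathbb P^{\sigma,\tau}_{s_0}[W].$$
The strategy $\sigma$ is *$\varepsilon$-optimal* from $s_0$ if $\inf_\tau\mathbb P^{\sigma,\tau}_{s_0}[W]\ge \mathrm{val}_W(s_0)-\varepsilon$. It is *worthless* if this infimum is $0$. Every strategy of Min is a mixture of pure ones, so the infimum may be taken over pure strategies.

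**Memory.** A *clocked strategy* consists of finite sets $M_0,M_1,\ldots$, an initial distribution on $M_0$, and two rules for each time $t$:

- The *action rule* maps the state and the memory $m\in M_t$ to a distribution over actions.
- The *update rule* maps $m$ and the observed step $(s,a,b,s')$ to a distribution on $M_{t+1}$.

Min does not see the memory. The *width* at time $t$ is $|M_t|$. A *finite-memory strategy* is a clocked strategy whose sets and rules do not depend on $t$. Our lower bounds hold in this permissive model. Our upper bounds use only deterministic updates, so they remain valid if Min sees the memory.

**Problem statement.** For a given objective, we ask:

1. *Boundedness problem.* Does Max always have $\varepsilon$-optimal clocked strategies of bounded width?
2. *Growth problem.* If not, how fast must the width grow?

**Example 1 (Running example: the Bad Match [8,3]).** In the state $d$, both players choose $0$ or $1$. We list Max's action first. The pair $(0,0)$ leads to a state $g$, and $(0,1)$ leads to a state $n$; both return to $d$. The pair $(1,1)$ leads to a sink $w$, and $(1,0)$ leads to a sink $l$. Max wants to visit $\{g,w\}$ infinitely often. He must play $1$ with positive probability to make progress, and he must reduce this probability over time to keep the total risk small.

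### 2.2 Parity Automata and Monitors

**Parity automata.** A *parity objective* assigns to the states finitely many priorities. It requires that the largest priority seen infinitely often be even. Deterministic parity automata accept in the same way and recognize all $\omega$-regular languages. A language has *index* $[1,k]$ if it is recognized by such an automaton with priorities in $\{1,\ldots,k\}$.

Given a coloring $S\to C$ with $C$ finite, a language $L\subseteq C^\omega$ defines the objective that the sequence of colors lies in $L$. The product of the game with an $N$-state automaton for $L$ is a game with a parity objective and the same value. A strategy for the product can be played in the original game with $N$ times the width.

We use the following form of the flower lemma.

**Proposition 1 ([11,12]).** *Let $k\in\{2,3\}$, and let $L$ be an $\omega$-regular language that does not have index $[1,k]$. There are a word $u$ and nonempty words $w_0,\ldots,w_{k-1}$ such that, for all $c_0c_1\ldots\in\{0,\ldots,k-1\}^\omega$,*
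$$u\,w_{c_0}w_{c_1}\cdots\in L\iff \limsup_n c_n\text{ is even}.$$

After passing to powers, we may assume that all the words $w_c$ have the same length.

**Monitors.** A *monitor* $\mathcal O$ consists of countable sets $Q_t$, a map $\Delta_0\colon S\to Q_0$, and maps $\Delta_t\colon Q_{t-1}\times S\to Q_t$ for $t\ge1$. It reads a history $h=s_0\ldots s_t$ and ends in a state $\mathcal O(h)\in Q_t$. The *product state* of $h$ is
$$\langle h\rangle=(t,s_t,\mathcal O(h)).$$
An *$\mathcal O$-strategy* chooses its mixed action from the product state alone. If all $Q_t$ are finite, it is a clocked strategy of width $|Q_t|$.

The monitor *referees* $W$ if there are checkpoints $n_1<n_2<\cdots$ with two properties:

- **(R1)** For each $i$, the monitor state at time $n_{i+1}$ determines the monitor state at time $n_i$.
- **(R2)** Two paths with the same monitor states at all checkpoints are both in $W$ or both outside $W$.

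The monitor need not know the winner at any finite time.

## 3 Certificates for Borel Objectives in Games

### 3.1 Intuitive Overview

To win with probability at least $p$, it is enough to find a set $SI$ of product states and one strategy with the following properties:

1. *Safety property.* Against every opponent, the play stays in $SI$ forever with probability at least $p$.
2. *Liveness property.* Every path that stays in $SI$ forever is winning.

This is the decomposition of [1], with two changes. We allow an opponent, and we require liveness of every path rather than almost every path. The second change costs nothing when Max remembers the entire history (Lemma 1), and it makes a compactness argument possible.

Safety is witnessed by a submartingale, which we read as the winning probability that Max currently promises. When a monitor cannot distinguish several histories, Max acts as though the one with the *largest* promise had occurred. This preserves safety (Lemma 2). The imagined history may change at every step, so liveness is no longer automatic. If the monitor is a referee, the imagined histories accumulate at a winning path with the same record as the real one, and the real path wins too (Theorem 2).

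### 3.2 Certificates on the Product with a Monitor

**Definition 1 (Certificates).** A *certificate* for $(W,s_0,p)$ over a monitor $\mathcal O$ is a function $Y$ from triples $(t,s,q)$, with $q\in Q_t$, to $[0,1]$. With $SI=\{Y>0\}$, it must satisfy:

- **(a)** *Initial condition:* $Y\langle s_0\rangle\ge p$.
- **(b)** *Safety condition:* for all $(t,s,q)\in SI$,
$$\mathrm{Pre}\big(s'\mapsto Y(t+1,s',\Delta_{t+1}(q,s'))\big)(s)>Y(t,s,q).$$
- **(c)** *Liveness condition:* every path $\rho$ from $s_0$ with $\langle\rho_{\le t}\rangle\in SI$ for all $t$ belongs to $W$.

**Theorem 1 (Soundness).** *If such a certificate exists, then some $\mathcal O$-strategy wins $W$ from $s_0$ with probability at least $p$ against every opponent. It can be chosen pure if the game is turn-based.*

*Proof.* At each product state in $SI$, choose a mixed action that witnesses the strict inequality in (b). In a turn-based game, a pure action does so. Play arbitrarily outside $SI$.

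Fix a strategy of Min, and let $\theta$ be the first time at which the product state is outside $SI$. Then $X_t=Y\langle\rho_{\le\min(t,\theta)}\rangle$ is a submartingale with $X_0\ge p$ and $X_t\le\mathbf 1[\theta>t]$. Hence $\mathbb P[\theta>t]\ge p$ for all $t$, and so $\mathbb P[\theta=\infty]\ge p$. Condition (c) finishes the proof. ∎

We next construct a certificate that uses the full history. A *tree certificate* for $(W,s_0,p)$ is a finitely branching tree $T$ of histories with root $s_0$, together with a function $y$ from histories to $[0,1)$ that is positive exactly on $T$. We require that:

- $y(s_0)=p$;
- $\mathrm{Pre}(s'\mapsto y(hs'))(s)>y(h)$ for every $h\in T$ with last state $s$;
- every infinite branch of $T$ belongs to $W$.

The following lemma is Martin's argument [6,7], arranged so that the tree is finitely branching.

**Lemma 1.** *For every rational $p$ with $0<p<\mathrm{val}_W(s_0)$, there is a tree certificate for $(W,s_0,p)$.*

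*Proof.* Consider a deterministic game of perfect information between Eve and Adam. Its positions are pairs $(h,x)$ of a history and a rational $x\in(0,1)$. It starts in $(s_0,p)$. In a position $(h,x)$ where $h$ ends in $s$:

- Eve offers a finitely supported $u\colon S\to\mathbb Q\cap[0,1)$ with $\mathrm{Pre}(u)(s)>x$.
- Adam picks a state $s'$ with $u(s')>0$, and the next position is $(hs',u(s'))$.

Eve always has a move, because $x<1$ and $B(s)$ is finite. Adam always has a move, because $x>0$. Eve wins if the resulting path belongs to $W$. This is a Borel game with countably many moves, so one player has a winning strategy [5].

If Eve has one, let $T$ consist of the histories reached under it. Each $h\in T$ determines its position $(h,y(h))$. Setting $y=0$ outside $T$ gives a tree certificate.

Suppose instead that Adam has a winning strategy $\xi$, and let $\delta>0$. We show that $\mathrm{val}_W(s_0)\le p+\delta$, which is a contradiction for small $\delta$. We classify the histories from $s_0$ as *live* or *dead*, and give each a number $z(h)$. A live history also receives a finite play, consistent with $\xi$, that ends in the position $(h,z(h))$. The history $s_0$ is live, with $z(s_0)=p$. Dead histories have $z=1$, and their extensions are dead.

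Let $h$ be live, with last state $s$ and with $|h|$ states. For each $s'$, put
$$\varphi(s')=\inf\{u(s') : u\text{ is a legal offer after the play of }h,\text{ and }\xi\text{ answers it with }s'\},$$
where $\inf\emptyset=1$. If this set is empty, declare $hs'$ dead. Otherwise, choose such an offer with $u(s')\le\varphi(s')+\delta2^{-|h|}$. Extend the play of $h$ by $u$ and $s'$, declare $hs'$ live, and put $z(hs')=u(s')$.

We claim that $\mathrm{Pre}(\varphi)(s)\le z(h)$. Suppose not. Since $B(s)$ is finite, we can approximate $\varphi$ from below by a finitely supported rational $u\ge0$ such that $\mathrm{Pre}(u)(s)>z(h)$, and $u(s')<\varphi(s')$ whenever $u(s')>0$. This offer is legal, and $\xi$ answers it with some $s'$ with $u(s')>0$. Then $\varphi(s')\le u(s')<\varphi(s')$, which is impossible.

Since $B(s)$ is finite, the minimax theorem gives Min a mixed action under which the expectation of $\varphi$ is at most $z(h)$, against every action of Max. Let Min play this action at each live history. Then $\mathbb E[z(\rho_{\le t})]\le p+\delta$ for all $t$, whatever Max does. So the play reaches a dead history with probability at most $p+\delta$. A path whose prefixes are all live is an outcome of $\xi$, and hence is not in $W$. Thus $\mathrm{val}_W(s_0)\le p+\delta$. ∎

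**Lemma 2 (Merging).** *Let $(T,y)$ be a tree certificate for $(W,s_0,p)$, and let $\mathcal O$ be any monitor. Define*
$$Y(t,s,q)=\max\{y(h): h\in T,\ \langle h\rangle=(t,s,q)\},\qquad \max\emptyset=0.$$
*Then $Y$ satisfies (a) and (b), and $SI=\{\langle h\rangle:h\in T\}$.*

*Proof.* The maximum exists because each level of $T$ is finite. Condition (a) and the description of $SI$ are immediate. For (b), let $h$ attain the maximum at $(t,s,q)\in SI$. For every $s'$,
$$y(hs')\le Y\langle hs'\rangle=Y(t+1,s',\Delta_{t+1}(q,s')).$$
By monotonicity of $\mathrm{Pre}$, the left-hand side of (b) is at least $\mathrm{Pre}(s'\mapsto y(hs'))(s)$. This exceeds $y(h)=Y(t,s,q)$. ∎

**Theorem 2 (Referees suffice).** *Let a monitor $\mathcal O$ referee a Borel objective $W$. For every $s_0$ and $\varepsilon>0$, Max has an $\mathcal O$-strategy that is $\varepsilon$-optimal from $s_0$. It can be chosen pure if the game is turn-based.*

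*Proof.* We may assume that $\mathrm{val}_W(s_0)>0$. Choose a positive rational $p$ with $\mathrm{val}_W(s_0)-\varepsilon\le p<\mathrm{val}_W(s_0)$. Take $(T,y)$ from Lemma 1 and $Y$ from Lemma 2. By Theorem 1, it remains to verify (c).

Let $\rho$ stay in $SI$. For each checkpoint $n_i$, there is a history $h_i\in T$ with $\langle h_i\rangle=\langle\rho_{\le n_i}\rangle$. By (R1), $h_i$ and $\rho$ have the same monitor states at all of $n_1,\ldots,n_i$.

The tree $T$ is finitely branching, and the lengths of the $h_i$ tend to infinity. By König's lemma, $T$ has a branch $\rho'$ each of whose prefixes is a prefix of infinitely many $h_i$. Therefore $\rho'$ and $\rho$ have the same monitor states at every checkpoint. Since $\rho'\in W$, (R2) gives $\rho\in W$. ∎

**Corollary 1.** *If a Borel objective depends only on the sequence of colors, then Max has $\varepsilon$-optimal strategies that depend only on the current state and the colors seen so far.*

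*Proof.* The monitor that stores the colors is a referee, with a checkpoint at every time. ∎

**Remark 1 (On the finiteness of Min's action sets).** Corollary 1 fails if Min may have infinitely many actions in a state. For reachability, with one color for the target and one for all other states, such a strategy uses only the clock until the target is reached. These strategies are worthless in the game of [4] recalled in Proposition 2 below.

## 4 Strategies with Little Memory

**Recurrence objectives.** Let $F_1,F_2,\ldots\subseteq S$, and let $\mathcal F$ be a Borel family of sets of positive integers. The associated *recurrence objective* requires that
$$\{k: F_k\text{ is visited infinitely often}\}\in\mathcal F.$$
Parity and Muller objectives are special cases. So are Rabin and Streett conditions with countably many pairs, and the requirement that no state be visited infinitely often.

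**Theorem 3 (Any unbounded memory suffices).** *Let $W$ be a recurrence objective, and let $f\colon\mathbb N\to\{1,2,\ldots\}$ be nondecreasing and unbounded. For every $s_0$ and $\varepsilon>0$, Max has a clocked strategy that is $\varepsilon$-optimal from $s_0$ and has width at most $f(t)$ at every time $t$. Its updates are deterministic and do not depend on $\varepsilon$ or on the transition probabilities.*

*Proof.* Choose times $t_1<t_2<\cdots$ with $f(t_i)\ge2^{i(i+1)/2}$. Call the interval $[t_i,t_{i+1})$ *phase $i$*. Let $R_i$ be the set of indices $k\le i$ such that $F_k$ is visited during phase $i$.

Before time $t_1$, the monitor has a single state. During phase $i$, it stores $R_1,\ldots,R_{i-1}$ and the part of $R_i$ observed so far. This takes at most $2^{1+\cdots+i}\le f(t)$ states.

Take the last time of each phase as a checkpoint. Property (R1) is clear. Phases are finite, so $F_k$ is visited infinitely often exactly when $k\in R_i$ for infinitely many $i$. This gives (R2), and Theorem 2 applies. ∎

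**Bounded memory.** Part (i) of the next theorem is due to [3], where it is proved uniformly over all initial states. We include the short proof that Lemma 2 provides, since part (ii) builds on it.

**Theorem 4 (One bit).** *For every $s_0$ and $\varepsilon>0$, Max has an $\varepsilon$-optimal clocked strategy of width $2$ in each of the following cases:*

1. *(i) the objective is a parity objective with priorities in $\{1,2\}$;*
2. *(ii) the game is finite, and the objective is a parity objective with priorities in $\{1,2,3\}$.*

*Proof.* **(i)** Take $p$ and $(T,y)$ as in the proof of Theorem 2. Every branch of $T$ sees priority $2$ infinitely often. By König's lemma, for each $t$ there is $t'>t$ such that every history $s_0\ldots s_{t'-1}$ in $T$ sees priority $2$ during $[t,t')$. Iterating this divides time into finite phases.

Let the monitor store whether priority $2$ has been seen in the current phase. At the last time of a phase, this bit is set for every history in $T$, and hence for every product state in $SI$. A path that stays in $SI$ therefore sees priority $2$ in every phase. This is condition (c), so Lemma 2 and Theorem 1 apply.

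**(ii)** Let $W_K\subseteq W$ be the set of paths that see priority $2$ infinitely often and priority $3$ at most $K$ times. Put $v_K=\mathrm{val}_{W_K}$ and $v^*=\sup_Kv_K$.

*Step 1: We show that $v^*(s_0)\ge\mathrm{val}_W(s_0)$.* Let $(T,y)$ be any tree certificate for $(W,s_0,p)$. Call a node *marked* if it is the root or its last state has priority $3$. No branch contains infinitely many marked nodes, so we may use well-founded induction to prove that
$$y(h)\le v^*(s)\quad\text{for every marked node $h$ with last state $s$.}$$

Assume this for all marked proper extensions of $h$, and let $\eta>0$. Since $S$ is finite, there is $K$ with $v_K\ge v^*-\eta$ at all states. From $s$, let Max play the mixed actions that the tree certificate provides after $h$. He does so until the history leaves $T$ or reaches a new marked node $h'$. In the latter case, he switches to an $\eta$-optimal strategy for $W_K$.

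The process $y$, stopped at that moment, is a bounded submartingale. Its limit $X$ satisfies $\mathbb E X\ge y(h)$. There are three cases:

- If the history leaves $T$, then $X=0$.
- If it reaches $h'$, then $X=y(h')$. By the induction hypothesis, $W_{K+1}$ holds with conditional probability at least $X-2\eta$.
- Otherwise it follows a branch of $T$ with no further priority $3$, and $W_{K+1}$ holds.

Hence $v_{K+1}(s)\ge y(h)-2\eta$. Letting $\eta\to0$ completes the induction. At the root we obtain $p\le v^*(s_0)$, and Lemma 1 gives the claim.

*Step 2: We reduce to (i).* Choose $K$ with $v_K(s_0)\ge\mathrm{val}_W(s_0)-\varepsilon/3$. Choose $\eta\in(0,1)$ with $(1-\eta)^K\ge1-\varepsilon/3$. Modify the game so that each step from a state of priority $3$ leads, with probability $\eta$, to a new sink of priority $1$, and otherwise proceeds as before. In the modified game, let Max's objective be the set $E$ of paths that see priority $2$ infinitely often.

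Strategies in the two games correspond, since play in the sink is irrelevant. Let $N_3$ count the visits to priority $3$. For any pair of strategies, Max wins the modified game with probability
$$\mathbb E\big[\mathbf 1_E\,(1-\eta)^{N_3}\big],$$
where the expectation is taken in the original game and $(1-\eta)^\infty=0$. This number is at least $(1-\eta)^K\,\mathbb P[W_K]$ and at most $\mathbb P[W]$.

The first bound shows that the modified game has value at least $\mathrm{val}_W(s_0)-2\varepsilon/3$. The second shows that an $\varepsilon/3$-optimal strategy for it, as given by (i), is $\varepsilon$-optimal for $W$. ∎

## 5 Lower Bounds and the Classification

We start from two known counterexamples. The second is the only place where we allow Min to have infinite action sets.

**Proposition 2.**

1. *(i) [3,8] In the Bad Match, the state $d$ has value $1$, and every finite-memory strategy is worthless from $d$.*
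2. *(ii) [4] There is a countable turn-based reachability game, with finite action sets for Max and countable action sets for Min, that has a state of value $1$ from which every clocked strategy of bounded width is worthless.*

Both statements allow randomized, private memory updates. A random initial memory state adds no power, since it can be simulated with one extra memory state.

**Adding pauses.** Let $G$ be a game whose objective is to visit a set $F$ infinitely often. Assume that all $A(s)$ are finite, and that $A(s)$ is a singleton whenever $B(s)$ is infinite. We build a parity game $G^+$ as follows.

- An original state has priority $2$ if it belongs to $F$, and priority $1$ otherwise.
- Every transition into $s$ is redirected to a new *pause state* $s^\circ$ of priority $0$. There Min either stays or moves on to $s$.
- If $B(s)=\{b_1,b_2,\ldots\}$ is infinite, then $s$ leads to the first of a chain of new states $(s,1),(s,2),\ldots$ of priority $0$. In $(s,i)$, Min either carries out $b_i$ or moves on to $(s,i+1)$.

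Max has a single action in every new state. Min's action sets in $G^+$ are finite. If $G$ is finite or turn-based, then so is $G^+$.

**Lemma 3 (Pauses make the clock useless).** *The value of $s_0^\circ$ in $G^+$ is at least the value of $s_0$ in $G$. If all finite-memory strategies are worthless from $s_0$ in $G$, then all clocked strategies of bounded width are worthless from $s_0^\circ$ in $G^+$.*

*Proof.* Max can play any strategy for $G$ in $G^+$ by ignoring the new states. A pure strategy of Min in $G^+$ then acts as a strategy in $G$, except that it may remain forever among states of priority $0$. In that case Max wins. This proves the first claim.

For the second claim, let $\sigma$ be a clocked strategy in $G^+$ of bounded width. We may assume that it has the same memory set $M$ at all times.

*Step 1: A limit strategy.* For a step $e=(s,a,b,s')$ of $G$ and $m\in M$, define the following distributions.

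- $\iota_t$ is the law of the memory at time $t$, if Min pauses so as to enter $s_0$ at time $t$.
- $\alpha_t(s,m)$ is the mixed action of $\sigma$ at time $t$.
- $U_{t,t'}(m,e)$ is the law of the memory at time $t'$, if the play is in $s$ with memory $m$ at time $t$, the step $e$ is carried out, and Min pauses so as to enter $s'$ at time $t'$.

The last distribution is defined for all sufficiently large $t'$. It is a composition of update rules of $\sigma$, because $e$, $t$ and $t'$ determine all the intermediate states and actions.

Fix a nonprincipal ultrafilter on $\mathbb N$. All these distributions lie in finite-dimensional simplices, so the following limits along it exist:
$$\iota=\lim_t\iota_t,\qquad \alpha=\lim_t\alpha_t,\qquad U_t=\lim_{t'}U_{t,t'},\qquad U=\lim_tU_t.$$
The triple $(\iota,\alpha,U)$ is a finite-memory strategy $\bar\sigma$ for $G$. Given $\delta>0$, choose a pure strategy $\bar\tau$ against which $\bar\sigma$ wins with probability at most $\delta$. Put $\delta_n=\delta2^{-n}$ for $n\ge0$.

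*Step 2: Min's timetable.* Suppose that the steps $e_0,\ldots,e_{n-1}$ of $G$ have been carried out, and that the play enters $s_n^\circ$. Min knows the action $b_n$ that $\bar\tau$ prescribes next. He picks a finite set $Z_n$ with $P(Z_n\mid s_n,a,b_n)\ge1-\delta_n$ for all $a\in A(s_n)$.

He then picks a future time $t_n$ such that, for every $m\in M$, each of the following pairs has total variation distance at most $\delta_n$:

1. $\iota_{t_0}$ and $\iota$ if $n=0$, or $U_{t_{n-1},t_n}(m,e_{n-1})$ and $U_{t_{n-1}}(m,e_{n-1})$ if $n\ge1$;
2. $\alpha_{t_n}(s_n,m)$ and $\alpha(s_n,m)$;
3. $U_{t_n}(m,e)$ and $U(m,e)$, for each $e=(s_n,a,b_n,s')$ with $a\in A(s_n)$ and $s'\in Z_n$.

These are finitely many conditions, and each holds on a set of times in the ultrafilter. So arbitrarily late choices of $t_n$ exist. Min enters $s_n$ at time $t_n$ and carries out $b_n$. The time $t_n$ depends only on $e_0,\ldots,e_{n-1}$, and not on Max's memory.

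*Step 3: Coupling.* Consider the pair formed by $e_0\ldots e_{n-1}$ and the memory at time $t_n$. These pairs form a Markov chain indexed by $n$. So do the corresponding pairs in $G$ under $\bar\sigma$ and $\bar\tau$.

The initial laws of the two chains differ by at most $\delta_0$. Their transition laws at step $n$ differ by at most $3\delta_n+\delta_{n+1}$. Here the action contributes $\delta_n$, successors outside $Z_n$ contribute $\delta_n$, and the memory update contributes $\delta_n+\delta_{n+1}$. The chains can therefore be coupled so that they agree forever, except with probability $4\sum_n\delta_n=8\delta$.

Min never remains forever among states of priority $0$. Thus Max wins in $G^+$ exactly when $F$ is visited infinitely often, and this has probability at most $9\delta$. ∎

**Example 2.** Adding pauses to the Bad Match gives a game with ten states and priorities $\{0,1,2\}$. It has value $1$, and every clocked strategy of bounded width is worthless in it.

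Here a strategy of the kind promised by Theorem 3 is easy to describe. Divide time into arbitrarily long phases, and let $k$ count the completed phases in which $g$ was visited. Max plays $0$ if $g$ has been visited in the current phase. Otherwise he plays $1$ with probability $\varepsilon2^{-k-1}$. Unless Min pauses forever, each wait for $\{g,w\}$ fails with probability at most $\varepsilon2^{-k-1}$, so the total risk is at most $\varepsilon$. The counter cannot be replaced by the clock, because Min decides how much time passes between two rounds.

**Theorem 5 (Classification).** *Let $L$ be an $\omega$-regular language. In the positive statements, the coloring, the initial state and $\varepsilon>0$ are arbitrary.*

1. *If $L$ has an $N$-state deterministic parity automaton, then for every nondecreasing unbounded $f\ge1$, width $Nf(t)$ suffices for $\varepsilon$-optimal play in every game.*
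2. *If $L$ has an $N$-state automaton with priorities in $\{1,2\}$, then width $2N$ suffices in every game. If $L$ does not have index $[1,2]$, then some turn-based game has a state of value $1$ from which all clocked strategies of bounded width are worthless.*
3. *If $L$ has an $N$-state automaton with priorities in $\{1,2,3\}$, then width $2N$ suffices in every finite game. If $L$ does not have index $[1,3]$, then some finite game has a state of value $1$ from which all clocked strategies of bounded width are worthless.*

*Proof.* The positive statements follow by applying Theorems 3 and 4 to the product with the automaton.

For the negative statements, we first construct parity games $H_3$ and $H_2$. Let $H_3$ be the Bad Match with pauses. For $H_2$, take the game of Proposition 2(ii) and make its target states sinks, so that reaching the target is the same as visiting it infinitely often. Add pauses, and then change priority $2$ to $0$. This change does not affect the winner, because a play that reaches the target never sees priority $1$ again.

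By Proposition 2 and Lemma 3, both games have an initial state of value $1$ from which every clocked strategy of bounded width is worthless. The game $H_k$ has priorities in $\{0,\ldots,k-1\}$. Moreover, $H_3$ is finite and $H_2$ is turn-based.

Now suppose that $L$ does not have index $[1,k]$, and take the words of Proposition 1, with all $w_c$ of the same length. Replace each state of $H_k$ of priority $c$ by a deterministic chain colored with $w_c$. The original choice is made in the last state of the chain. Put a chain colored with $u$ before the initial state.

A play of the new game satisfies $L$ exactly when the corresponding play of $H_k$ satisfies its parity objective. So the value is $1$. Since all chains for the $w_c$ have the same length, the time in $H_k$ determines the time in the new game. Composing the update rules along the chains therefore turns a clocked strategy of bounded width into one for $H_k$ with the same guarantee. That guarantee is $0$. ∎

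## 6 Related Work

The closest results are those of Kiefer, Mayr, Shirmohammadi and Totzke on parity objectives in countable MDPs [2] and on Büchi objectives in games [3]. The use of phases with a bit that records progress is theirs, as is the device of replacing an infinite choice by a chain. Theorem 5 shows that their bound for MDPs does not extend to games, and that their bound for Büchi games is the last bounded case over countable state spaces.

Our game $H_2$ is built from their reachability counterexample [4]. The paper [3] also discusses the memory of the opposing player, whose objective is co-Büchi, and we claim no priority for the co-Büchi lower bound taken alone. Our new results are the general upper bounds, Lemma 3, and the resulting classification.

For finite concurrent games, de Alfaro and Henzinger observed that finite memory is insufficient [9], and de Alfaro and Majumdar characterized the values of parity objectives by fixed points [10]. Co-Büchi objectives in finite games admit memoryless $\varepsilon$-optimal strategies [14], which is stronger than Theorem 4(ii) in that special case.

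Stochastic invariants were introduced in [18]. We take their combination with a liveness condition on an automaton product from [1]. Complete $\omega$-regular certificates for Markov chains appear in [17]. These works verify or synthesize controllers and do not treat the memory requirements of games. Lemma 1 is due in substance to Martin [6] and to Maitra and Sudderth [7]; see [19] for the related approximation of Borel objectives by closed ones. In deterministic games, merging histories with the same colors and applying König's lemma is a known technique; see Kozachinskiy [13]. Selecting the history with the largest promise is what lets the argument work with probabilities and simultaneous moves.

Measuring memory as a function of time follows work on average payoffs [15,16]. In particular, Hansen, Ibsen-Jensen and Koucký [15] show that arbitrarily slowly growing memory suffices for the limit superior of the average payoff in absorbing games. Their strategies use private randomized updates and no clock, and their method is different from ours.

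## 7 Discussions

We have determined, for every $\omega$-regular objective, whether a clock and bounded memory suffice in finite and in countable concurrent stochastic games. Whenever they suffice, one bit beyond the automaton is enough. Whenever they do not, every unbounded growth rate is enough. Behind the upper bounds is Theorem 2, which applies to all Borel objectives and reduces the design of a strategy's memory to the design of a referee.

Three questions remain. First, our strategies are built for one initial state. The proofs extend to finitely many initial states by merging finitely many trees, but we do not prove uniformity over infinitely many. Second, Theorem 2 concerns the probability of an event, and we do not know whether it holds for expectations of real-valued Borel payoffs. Finally, Lemma 1 relies on Borel determinacy and is not effective. It would be useful to synthesize certificates over a given monitor from templates, as [1] does for polynomial systems.
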